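\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\mc{\mathcal}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\slfvs{S$\Lambda$FVS}

\title{The Brownian Net and the Spatial $\Lambda$-Fleming-Viot Process\\ with Selection and Arbitrary Impact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the potential ancestral lineages of the one-dimensional spatial $\Lambda$-Fleming-Viot process with selection converge to the Brownian net, for every impact $\upsilon\in(0,1]$, if and only if a single lineage has finite variance. Convergence was known for $\upsilon=1$ and bounded radii, when lineages cannot jump over one another. We identify the drift of the net; for events of a fixed radius it does not depend on $\upsilon$. The same proof shows that branching and coalescing random walks on $\Z$ with jump $J$ converge to the net if and only if $x^3\P[|J|>x]\to0$, where a moment of order $3+\eta$ was previously required.
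\end{abstract}

\section{Introduction}

The \emph{Brownian web} consists of coalescing Brownian paths issued from all points of space-time. It goes back to \citet{A79}, and was realised as a random compact set of paths by \citet{FINR04}. If the random walks that approximate it are also allowed to branch, with a probability of the order of the spatial scaling parameter, then the limit is the \emph{Brownian net} of \citet{SS08}. Both objects are surveyed in \citet{SSS17}.

Convergence to the net was first proved for models whose paths cannot jump over one another, so that there are left-most and right-most paths and a dual system running backwards in time. This is the setting of \citet{SS08} and \citet{EFS17}; see also \citet{RS26} for a drainage network. The first result for crossing paths is due to \citet{SSY24}, who treat random walks on $\Z$ whose jumps have a finite moment of order $3+\eta$. The same hypothesis appears in the corresponding theorem for the web \citep{NRS05,BMSV06}, and \citet{BMSV06} show that no moment of order less than $3$ suffices.

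The model of \citet{EFS17} comes from population genetics. In the spatial $\Lambda$-Fleming-Viot process with selection (\slfvs), each reproduction event replaces a proportion $\upsilon$, the \emph{impact}, of the population in an interval. The potential ancestors of a sample form a system of branching and coalescing paths. \citet{EFS17} prove that this system converges to the net when $\upsilon=1$ and the radii of events are bounded. They leave open the case $\upsilon<1$, in which lineages cross, and ask for an explanation of their simulations of it. In that case the limit was known for finite samples without selection \citep{BEV13}.

Our main result, Theorem~\ref{main}, settles this question. For every impact, the lineages converge to the net if and only if the jumps of a single lineage have finite variance. When the events have a fixed radius, the diffusion constant of the limit is proportional to $\upsilon$, but its drift does not depend on $\upsilon$ at all. The argument also applies to the model of \citet{SSY24}, for which Theorem~\ref{lattice} replaces the moment hypothesis by a necessary and sufficient condition. Both theorems include convergence to the web as the case of no branching.

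The upper bound and the tightness proof of \citet{SSY24} use an auxiliary system with a product invariant measure. We use instead an expansion around the system without selection, which reduces nearly all our estimates to questions about two neutral lineages. We then show that the extreme points of a family of lineages behave like left-most and right-most paths, even though they are not themselves lineages. Several ingredients have precedents. The expansion counts a variant of the relevant branching points of \citet{SSS09} and \citet{SSY24}. Our identity for two lineages is a dual form of the count of inversions in voter model interfaces \citep{CD95,SSY19}; for the drift of such an interface, see \citet{SSY21}. The multiscale approach to tightness is that of \citet{BMSV06}, which we refine by organising the scales according to the size of events as well as the age of lineages. The steering argument in Lemma~\ref{lower} is adapted from \citet{SS08}.

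Section~\ref{model} introduces the dual of the \slfvs. Section~\ref{net} recalls the net and states our results. Theorem~\ref{main} is proved in Sections~\ref{estimates}--\ref{conv}. Section~\ref{drift} concerns the drift and the simulations, and Section~\ref{latsec} the lattice model.

\section{The \slfvs\ and its dual}\label{model}

We refer to \citet{EVY20} for the construction of the \slfvs\ and for its duality with the process below. Only the dual is needed here, and time always runs in the direction of the dual.

\subsection{The dual process of branching and coalescing lineages}

Let $\mu$ be a non-zero finite measure on $(0,\infty)$ and write $m_k=\int r^k\mu(dr)$. We assume that $m_1<\infty$, so that each point is covered by events at a finite rate. Fix $\upsilon\in(0,1]$ and $\theta\in[0,1]$.

\begin{defn}
The \emph{events} are the points $(x,t,r)$ of a Poisson process with intensity $dx\otimes dt\otimes\mu(dr)$. Independently, each event is \emph{selective} with probability $\theta$, carries two independent uniform points $Z,Z'$ of $[x-r,x+r]$, and \emph{marks} each location in this interval independently with probability $\upsilon$. Its \emph{parents} are $Z$ and $Z'$ if it is selective, and $Z$ alone otherwise.

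A \emph{lineage} from $(y,s)$ is a right-continuous path that stays at $y$ until an event after time $s$ marks $y$, then jumps to a parent of that event, and continues in the same way.
\end{defn}

Only countably many starting points, and hence marks, are ever used. We write $\Xi_{s,t}(A)$ for the set of positions at time $t$ of the lineages from $A\times\{s\}$. Thus $\Xi_{s,t}(A)$ is the union of the sets $\Xi_{s,t}(y)$, $y\in A$, and $\Xi_{s,u}=\Xi_{t,u}\circ\Xi_{s,t}$. The \emph{neutral lineage} $W_{s,t}(y)$ is the one that always jumps to $Z$. We abbreviate $\Xi_{0,t}$ and $W_{0,t}$ to $\Xi_t$ and $W_t$.

A given location is marked at rate $\lambda=2\upsilon m_1$. Under $\P^*$ we let $(Z,Z')$ be the pair carried by an event that marks the origin: its radius has law $r\mu(dr)/m_1$, and its interval is placed uniformly over the origin. The subsequent events are independent of $(Z,Z')$. A neutral lineage is a symmetric compound Poisson process of rate $\lambda$, whose jump $J$ has the law of $Z$ under $\P^*$. If $U_r,U_r'$ are independent and uniform on $[-r,r]$, then its variance per unit time is
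\begin{equation}\label{xi}
\xi^2=\lambda\E[J^2]=2\upsilon\int r\,\E[(U_r-U_r')^2]\,\mu(dr)=\tfrac43\upsilon m_3 .
\end{equation}

\subsection{The scaling}

Fix $\alpha\ge0$. At stage $n$ we take $\theta=\alpha/\sqrt n$, and divide space by $\sqrt n$ and time by $n$. A superscript $n$ indicates scaled units, so that $\Xi^n_{s,t}(A)=n^{-1/2}\Xi_{ns,nt}(\sqrt nA)$. For $z=(y,s)$ we set
\[
L^n_z(t)=L^n_{s,t}(y)=\min\Xi^n_{s,t}(y),\qquad R^n_z(t)=R^n_{s,t}(y)=\max\Xi^n_{s,t}(y).
\]
When $\upsilon<1$ these processes need not be lineages, since one lineage can overtake another.

\section{The Brownian net}\label{net}

\subsection{The state space}

Let $\wt M$ be the space of continuous paths $\pi:[\sigma_\pi,\infty)\to[-\infty,\infty]$, with arbitrary starting times $\sigma_\pi\in[-\infty,\infty]$, as in \citet[Section 1.2]{SS08}. Convergence in $\wt M$ means convergence of starting times together with locally uniform convergence of $\tanh\pi$. A set of paths is relatively compact if and only if the functions $\tanh\pi$ are uniformly equicontinuous on bounded time intervals. We write $\mc K(\wt M)$ for the space of compact subsets of $\wt M$, with the Hausdorff metric.

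Let $\mc D_n\subset\R^2$ be deterministic locally finite sets, such that each point of $\R^2$ is the limit of a sequence $z_n\in\mc D_n$. We smooth each scaled lineage $\pi$ by setting $\wt\pi(t)=n\int_t^{t+1/n}\pi(u)\,du$, and define
\[
X_n=\text{the closure in $\wt M$ of }\{\wt\pi:\pi\text{ is a scaled lineage from a point of }\mc D_n\}.
\]
This set is compact. Indeed, since $m_1<\infty$, a given point has positive probability of being covered by no event during a given bounded time interval. By ergodicity there are such points arbitrarily far out in both directions, and no lineage crosses them during that interval. The smoothed lineages are therefore locally uniformly Lipschitz.

By Proposition~\ref{equi} below, smoothing moves all lineages by a uniformly small amount. Our results therefore hold equally for the unsmoothed lineages, in the Skorohod-type metric of \citet{EFS17}.

\subsection{The Brownian web and net}\label{facts}

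A family of \emph{left-right coalescing Brownian motions}, with drift $\zeta$ and diffusion constant $\xi^2$, consists of left paths of drift $-\zeta$ and right paths of drift $\zeta$. Paths move independently while apart, and paths of the same type coalesce when they meet. A left path $L$ and a right path $R$ solve
\begin{equation}\label{sde}
\begin{split}
dL_t&=\xi\mathbf 1_{\{L_t\ne R_t\}}dB^l_t+\xi\mathbf 1_{\{L_t=R_t\}}dB^c_t-\zeta\,dt,\\
dR_t&=\xi\mathbf 1_{\{L_t\ne R_t\}}dB^r_t+\xi\mathbf 1_{\{L_t=R_t\}}dB^c_t+\zeta\,dt,
\end{split}
\end{equation}
for independent Brownian motions $B^l,B^r,B^c$, subject to the constraint that $L\le R$ persists once it holds. These rules determine the law of the family \citep[Sections 1.4, 2.1 and 2.2]{SS08}.

Take such a family $(L_z,R_z)_{z\in\Q^2}$. The closures of its left and right paths are Brownian webs with drift. Each has a dual web of backwards paths, with an almost surely unique path $\hat L_z$, respectively $\hat R_z$, from each deterministic $z$. The paths of a dual web cross neither each other nor the forwards paths of the corresponding web. Suppose that $\hat R$ and $\hat L$ are dual paths, that $s$ is the last time at which both are defined, and that $\hat R(s)<\hat L(s)$. With $t_*=\sup\{u<s:\hat R(u)=\hat L(u)\}$, their \emph{wedge} is
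\[
\{(x,u):t_*<u<s,\ \hat R(u)<x<\hat L(u)\}.
\]
A path $\pi$ \emph{enters it from outside} if, for some $\sigma_\pi<u<t$, the point $(\pi(u),u)$ is not in its closure and $(\pi(t),t)$ is in it.

\begin{theorem}[{\citealp[Theorems 1.3, 1.9 and 1.10]{SS08}}]\label{char}
Almost surely, the following two sets coincide:
\begin{enumerate}
\item the closure of the set of paths obtained by hopping finitely many times, at crossing times, between the paths $L_z,R_z$, $z\in\Q^2$;
\item the set of paths in $\wt M$ that enter no wedge from outside.
\end{enumerate}
\end{theorem}

This set is the \emph{Brownian net} $\mc N$ with drift $\zeta$ and diffusion constant $\xi^2$. When $\zeta=0$ it is the Brownian web. For deterministic $z$, almost surely, the paths of $\mc N$ from $z$ lie between $L_z$ and $R_z$, and no path of $\mc N$ started earlier passes through $z$ \citep[Theorem 1.3 and Proposition 1.12]{SS08}.

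\subsection{Statement of the main result}

When $\upsilon<1$, an enormous sample will contain individuals that escape every event for a macroscopic time. To exclude this, let $N_n(Q)$ be the number of distinct spatial coordinates of points of $\mc D_n\cap Q$, and assume that
\begin{equation}\label{sample}
\upsilon=1\qquad\text{or}\qquad \sup_Q\,\log(1+N_n(Q))=o(n),
\end{equation}
where the supremum is over unit squares. Any grid whose mesh is polynomially small in $n$ is allowed.

\begin{theorem}\label{main}
Let $\upsilon\in(0,1]$ and $\alpha\ge0$, and assume \eqref{sample}. Then $X_n$ converges weakly in $\mc K(\wt M)$ to a Brownian net if and only if $m_3<\infty$. In that case the limit has diffusion constant $\xi^2=\frac43\upsilon m_3$ and drift
\begin{equation}\label{zeta}
\zeta=\alpha\upsilon\int r\,\E[h(U_r-U_r')]\,\mu(dr),\qquad\text{where}\quad h(x)=\lim_{t\to\infty}\E|W_t(x)-W_t(0)|<\infty .
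\end{equation}
\end{theorem}

The restriction on the sample cannot be relaxed.

\begin{prop}\label{dense}
If $\upsilon<1$ and $\limsup_n n^{-1}\log N_n(Q)>0$ for some unit square $Q$, then $X_n$ does not converge to a Brownian net.
\end{prop}

The drift can be evaluated in the following cases.

\begin{prop}\label{driftprop}
Suppose that $m_3<\infty$ and $\alpha>0$.
\begin{enumerate}
\item If $\mu$ is concentrated on one radius, then $\zeta=\frac23\alpha m_2$ for every $\upsilon\in(0,1]$.
\item For general $\mu$, we have $\zeta=\frac23\alpha m_2$ when $\upsilon=1$, and $\zeta\to\frac23\alpha m_1m_3/m_2$ as $\upsilon\to0$.
\end{enumerate}
In particular, $\zeta$ is independent of $\upsilon$ if and only if $\mu$ is concentrated on one radius.
\end{prop}

\begin{remark}
For $\upsilon=1$ and bounded radii we recover the theorem of \citet{EFS17}, with one correction. The arXiv version of that paper gives $\xi^2=\frac49m_3$, because the variance of $U_r-U_r'$ is taken there to be $2r^2/9$ rather than $2r^2/3$.
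\end{remark}

We now turn to the model of \citet{SSY24}. Let $J$ be the step of an irreducible aperiodic random walk on $\Z$, with mean zero and variance $\xi^2<\infty$. Independently for each $(x,t)\in\Z^2$, draw an arrow to $(x+J,t+1)$ and, with probability $\theta=\alpha/\sqrt n$, a second arrow to $(x+J',t+1)$, where $J'$ is an independent copy of $J$. Let $X_n^{\Z}$ be the closure of the set of all paths along arrows, linearly interpolated and diffusively scaled.

\begin{theorem}\label{lattice}
Let $\alpha\ge0$. If $x^3\P[|J|>x]\to0$ as $x\to\infty$, then $X^\Z_n$ converges weakly in $\mc K(\wt M)$ to the Brownian net with drift $\alpha\xi^2$ and diffusion constant $\xi^2$. Otherwise $(X_n^\Z)$ is not tight.
\end{theorem}

In particular, a finite third moment suffices. In both theorems the condition ensures that no macroscopic event falls in a macroscopic box. The \slfvs\ needs one moment fewer of its jumps because a large event covers a proportionally large interval.

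\section{Estimates on lineages}\label{estimates}

We assume that $m_3<\infty$ until Section~\ref{necessity}, and in this section we work in unscaled units. Fix $r_0>0$ and $\ell_0\ge r_0\vee1$ with $\mu([r_0,\ell_0])>0$. For $\ell\ge\ell_0$, the \emph{$\ell$-truncated system} is obtained by deleting all events of radius greater than $\ell$. Constants $C$ may depend on $\mu,\upsilon,\alpha$ and a parameter $K$, but not on $n$ or $\ell$.

\subsection{A pair of neutral lineages}

Under $\P_x$, let $D_t=W_t(x)-W_t(0)$. This is a Markov process and a martingale, absorbed at $0$ at the coalescence time $T$. Set
\[
p_t(x)=\P_x[T>t],\qquad g_t(x)=\E_x|D_t|.
\]
Then $p_t$ decreases in $t$, and $g_t$ increases to $h$. Define a finite measure $\gamma$ by
\[
\gamma(f)=\upsilon^2\int4r^2\,\E[f(U_r-U_r')]\,\mu(dr).
\]

\begin{lemma}\label{pair}
We have:
\begin{enumerate}
\item $p_t(x)\le C(1+|x|)/\sqrt t$, and the same holds in every truncated system;
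\item $h(x)\le C(1+|x|)$;
\item $\sup_{u\le t}\sup_{x\ge0}\E_x[D_u^-]=o(\sqrt t)$ as $t\to\infty$;
\item $\gamma(h)=2\xi^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mc G_0f(x)=2\lambda\E[f(x+J)-f(x)]$ be the generator of the difference of two independent lineages. Correcting for the events that mark both lineages, we find that for $x\ne0$ the generator of $D$ is
\begin{equation}\label{gen}
\mc Gf(x)=\mc G_0f(x)+\upsilon^2\int\mu(dr)\int dc\,\mathbf 1_{\{0,x\in I\}}\,\E\big[f(0)+f(x)-f(U)-f(x-U)\big],
\end{equation}
where $I=[c-r,c+r]$ and $U$ is uniform on $I$. When we integrate over $x$ as well as $c$, the points $0,x,U$ become independent uniform points of an interval of length $2r$, with total weight $4r^2$. Each of $x$, $U$ and $x-U$ then has the law of $U_r-U_r'$. Hence
\begin{equation}\label{identity}
\int\mc Gf\,dx=\int\mc G_0f\,dx+\gamma\big(f(0)-f\big).
\end{equation}
The first term on the right is $0$ if $f$ is integrable. It is $2\xi^2$ if $f(x)-|x|$ is integrable, since $\frac12\int(|x+j|+|x-j|-2|x|)\,dx=j^2$.

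Each of the two lineages has displacement distributed as $W_t(0)$. Therefore
\begin{equation}\label{tails}
1-p_t(x)\le2\P\big[|W_t(0)|\ge|x|/2\big],\qquad g_t(|x|)-|x|=2\E_{|x|}[D_t^-]\le4\E\big[(|W_t(0)|-|x|/2)^+\big].
\end{equation}
Both bounds are integrable in $x$, locally uniformly in $t$. The jump rates are bounded, so we may integrate the backward equations for $1-p_t$ and $g_t$ over $x$. By \eqref{identity},
\begin{equation}\label{two}
\int(1-p_t)\,dx=\int_0^t\gamma(p_u)\,du,\qquad \int(g_t(x)-|x|)\,dx=\int_0^t\big(2\xi^2-\gamma(g_u)\big)\,du .
\end{equation}
The first of these integrals is at most $8\xi\sqrt t$ by \eqref{tails}, so $\gamma(p_t)\le8\xi/\sqrt t$. The second is non-negative for all $t$, so $\gamma(h)\le2\xi^2$.

The functions $p_t$ and $g_t$ are even, and they are subadditive, as one sees by inserting a third lineage. On $[-r_0,r_0]$ the measure $\gamma$ has density at least $\upsilon^2r_0\mu([r_0,\ell_0])$. For $|x|\le r_0/2$, average $f(x)\le f(y)+f(x-y)$ over $|y|\le r_0/2$, and then use subadditivity for larger $x$. This gives, for either function $f$,
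\begin{equation}\label{subadd}
f(x)\le C_\mu\upsilon^{-2}(1+|x|)\,\gamma(f),
\end{equation}
where $C_\mu$ depends only on $r_0$ and $\mu([r_0,\ell_0])$. Truncation preserves these quantities and decreases $\xi$. This proves 1 and 2.

For 3, stop $D$ when it first becomes non-positive. If this happens by time $t$, its modulus at that moment is at most the largest jump $M_t$ of either lineage up to time $t$. By 2 and the strong Markov property, $\E_x[D_u^-]\le C(1+\E M_t)$ for $u\le t$. For each $\eta>0$,
\[
\E M_t\le\eta\sqrt t+2\lambda t\,\E\big[|J|;|J|>\eta\sqrt t\big]=(\eta+o(1))\sqrt t,
\]
because $\E[J^2]<\infty$.

For 4, split the second integral in \eqref{two} at $|x|=K\sqrt t$. By 3 and \eqref{tails} it is at most $o(t)+8\E[((|W_t(0)|-K\sqrt t/2)^+)^2]$. The variables $W_t(0)^2/t$, $t\ge1$, are uniformly integrable, so the integral is $o(t)$. Hence $\gamma(g_u)\to2\xi^2$.
\end{proof}

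Under $\P^*$, we write $T$ for the coalescence time of the neutral lineages from $Z$ and $Z'$. Since $\E^*|Z-Z'|<\infty$, Lemma~\ref{pair} gives
\begin{equation}\label{survive}
\P^*[T>t]\le C/\sqrt t,
\end{equation}
also in the truncated systems.

\subsection{The effect of selection}\label{expansion}

Fix $t$ and a finite set $A$. We switch selection off at time $\tau$ by setting
\begin{equation}\label{Y}
Y_\tau=W_{\tau,t}(\Xi_\tau(A)),\qquad0\le\tau\le t.
\end{equation}
Then $Y_0=W_t(A)$ and $Y_t=\Xi_t(A)$. The set $Y_\tau$ changes only at a selective event that marks a point of $\Xi_{\tau-}(A)$. At such an event $W_{\tau,t}(Z)$ already belongs to $Y_{\tau-}$, and
\[
Y_\tau=Y_{\tau-}\cup\{W_{\tau,t}(Z')\}.
\]
So a point can be added only if the neutral lineages from the two parents are still apart at time $t$. Each point is marked by selective events at rate $\theta\lambda$, and the events after $\tau$ are independent of the past. The Mecke formula thus gives, for $\psi\ge0$,
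\begin{equation}\label{duhamel}
\E\sum_{p\in\Xi_t(A)}\psi(p)\le\E\sum_{p\in W_t(A)}\psi(p)+\theta\lambda\int_0^t\E\sum_{p\in\Xi_\tau(A)}\E^*\big[\psi(p+W_{t-\tau}(Z'));T>t-\tau\big]\,d\tau .
\end{equation}

We combine this with a form of Gronwall's inequality. If $m\ge0$ is locally bounded and $b^2t\le K$, then
\begin{equation}\label{gronwall}
m\le f+b\,(k*m)\text{ on }[0,t]\quad\Longrightarrow\quad m\le f+Cb\,(k*f)\text{ on }[0,t],
\end{equation}
where $k(u)=u^{-1/2}$, $f\ge0$, and $*$ is convolution on $[0,\infty)$. This follows by iteration, since $k^{*j}(u)=\pi^{j/2}u^{j/2-1}/\Gamma(j/2)$. In our applications, local boundedness of $m$ follows by comparison with a branching random walk without coalescence.

For $s\le t$, let $\Theta_{s,t}$ be the set of positions at time $t$ of all lineages that start from a parent of an event occurring by time $s$.

\begin{lemma}\label{count}
Suppose that $\theta^2t\le K$. For finite $A$,
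\[
\E|\Xi_t(A)|\le\E|W_t(A)|+C\theta\sqrt t\,|A|\qquad\text{and}\qquad\E|\Xi_t(A)|\le C\Big(1+\frac{|A|+\operatorname{diam}A}{\sqrt t}\Big).
\]
The stationary point process $\Theta_{0,t}$ has intensity at most $C/\sqrt t$.
\end{lemma}

\begin{proof}
By \eqref{duhamel} with $\psi=1$, and \eqref{survive}, we may apply \eqref{gronwall} with $b=C\theta$ and $f(t)=\E|W_t(A)|$. The first bound follows from $f\le|A|$. Applying Lemma~\ref{pair} to consecutive points of $A$ gives $f(t)\le1+C(|A|+\operatorname{diam}A)/\sqrt t$, and hence the second.

Each point of $\Theta_{0,0}$ is a parent that has not been marked since its event, so $\Theta_{0,0}$ has intensity at most $2m_0/\lambda$. Also $\Theta_{0,t}=\Xi_t(\Theta_{0,0})$. Cut $\R$ into intervals of length $\sqrt t$. By translation invariance and the second bound, the intensity of $\Theta_{0,t}$ is at most
\[
t^{-1/2}\,\E\big|\Xi_t\big(\Theta_{0,0}\cap[0,\sqrt t)\big)\big|\le Ct^{-1/2}.\qedhere
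\]
\end{proof}

\begin{lemma}\label{spread}
Suppose that $\ell\ge\ell_0$ and $\theta\ell\le K$.
\begin{enumerate}
\item For $t\le K\ell^2$ we have $\E\sum_{p\in\Xi_t(0)}p^2\le C\ell^2$.
\item In the $\ell$-truncated system, the probability that some lineage from $(0,0)$ leaves $[-x\ell,x\ell]$ by time $2\ell^2$ is at most $Ce^{-x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $K\ge2$. Take $\psi(x)=1+x^2/\ell^2$ in the first case and $\psi(x)=\cosh(x/\ell)$ in the second. In both cases $\psi\ge\psi(0)=1$ and $\psi(x+y)\le2\psi(x)\psi(y)$. Moreover the generator $\mc A$ of a neutral lineage satisfies
\begin{equation}\label{Apsi}
|\mc A\psi|\le C\ell^{-2}\psi,
\end{equation}
since in the second case the jumps are bounded by $2\ell$. Hence $\E\psi(W_t(p))$ lies between $\psi(p)/C$ and $C\psi(p)$ for $t\le K\ell^2$.

Let $q(t)=\E^*[\psi(W_t(Z'));T>t]$. As $Z'$ has the law of $J$, we have $\E^*\psi(Z')-1=\mc A\psi(0)/\lambda\le C\ell^{-2}$. By \eqref{survive} and optional stopping at $t\wedge T$,
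\[
q(t)\le\P^*[T>t]+\E^*\big[\psi(W_{t\wedge T}(Z'))-1\big]\le\frac C{\sqrt t}+\frac C{\ell^2}+\frac C{\ell^2}\int_0^tq(u)\,du .
\]
The usual Gronwall inequality gives $q(t)\le C/\sqrt t$ for $t\le K\ell^2$. By \eqref{duhamel}, the function $m(t)=\E\sum_{p\in\Xi_t(0)}\psi(p)$ satisfies $m\le C+C\theta\,(k*m)$. So $m\le C$ on $[0,K\ell^2]$, which proves 1.

For 2, stop at the first time that some lineage is at a point $p$ with $|p|>x\ell$. If this happens by time $2\ell^2$, follow the neutral lineage from $p$ until time $2\ell^2$. Its conditional expected contribution to $m(2\ell^2)$ is at least $\psi(p)/C\ge e^x/(2C)$.
\end{proof}

\section{Left-most and right-most positions}\label{extremes}

We now show that $R^n$ has drift $\zeta$ and that, in the limit, it respects the order of starting points. The corresponding statements for $L^n$ follow by reflection.

\begin{lemma}\label{mean}
The quantities $\E|\Xi^n_t(0)|$ and $\E[R^n_{0,t}(0)^2]$ are bounded uniformly in $n$ and $t\le K$. For $t\le1$,
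\[
\limsup_{n\to\infty}\big|\E R^n_{0,t}(0)-\zeta t\big|\le Ct^{3/2}.
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{count}, and from Lemma~\ref{spread} with $\ell=\sqrt n$. For the second, we work in unscaled units and follow $\max Y_\tau$, where $Y$ is given by \eqref{Y} with $A=\{0\}$. Initially its mean is zero. At a selective event it increases by at most $(W_{\tau,t}(Z')-W_{\tau,t}(Z))^+$, with equality if $|\Xi_{\tau-}(0)|=1$. By the symmetry between $Z$ and $Z'$, the mean of this quantity is $\frac12\E^*g_{t-\tau}(Z-Z')$. With $b(u)=\frac\lambda2\E^*g_u(Z-Z')$, we obtain
\[
\theta\int_0^t\P\big[|\Xi_\tau(0)|=1\big]\,b(t-\tau)\,d\tau\le\E\max\Xi_t(0)\le\theta\int_0^t\E|\Xi_\tau(0)|\,b(t-\tau)\,d\tau .
\]
By Lemma~\ref{count}, both $\P[|\Xi_\tau(0)|=1]$ and $\E|\Xi_\tau(0)|$ are within $C\theta\sqrt\tau$ of $1$. Also $\alpha b(u)$ increases to $\zeta$, by \eqref{zeta}. Now replace $t$ by $nt$ and divide by $\sqrt n$.
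\end{proof}

\begin{lemma}\label{order}
For all $t,\eps>0$,
\[
\lim_{n\to\infty}\ \sup_{x\le y}\ \P\big[R^n_{0,t}(x)>R^n_{0,t}(y)+\eps\big]=0.
\]
\end{lemma}

\begin{proof}
We work in scaled units, on a time interval $[0,K]$, with $\eps\le1$. All bounds are uniform in $x\le y$, and the constants $C$ do not depend on $\eps$. Write $\rho_\tau=R^n_{0,\tau}(y)$. Let $V_\tau$ be the number of points of $\Xi^n_\tau(x)$ that exceed $\rho_\tau+\eps$. For a finite set $A$, let $S(A)$ be the number of its points that are within $\eps$ of another of its points, and put $S_\tau=S(\Xi^n_\tau(\{x,y\}))$.

\emph{Close points are rare.} Any finite set $A$ contains at least $S(A)/3$ disjoint pairs at distance at most $\eps$. Take $\delta=C_0\eps^2$. By Lemma~\ref{pair}, if $C_0$ is a large constant and $\eps\sqrt n\ge1$, then the neutral lineages from each such pair coalesce within time $\delta$ with probability at least $1/2$. By Lemma~\ref{count},
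\[
\E|\Xi^n_\delta(A)|\le|A|-S(A)/6+C\eps|A|.
\]
Apply this to $A=\Xi^n_\tau(\{x,y\})$, whose expected size $m(\tau)$ is bounded. We find that $\E S_\tau\le6(m(\tau)-m(\tau+\delta))+C\eps$, so $\int_0^K\E S_\tau\,d\tau\le C\eps$. Since also $\E S_\tau\le C$, splitting the next integral at $t-\tau=\eps$ gives
\begin{equation}\label{close}
\int_0^t(t-\tau)^{-1/2}\,\E S_\tau\,d\tau\le C\sqrt\eps .
\end{equation}

\emph{A distant branch does not overtake.} For $u>0$ let
\[
\beta_n(u)=\sqrt n\,\sup_{w\ge\eps}\P^*\big[T>u,\ W^n_u(Z')>W^n_u(w)+\eps\big],
\]
where $Z'$ and $T$ are also scaled. By \eqref{survive}, $\P^*[T>u]\le C/\sqrt{nu}$, so $\beta_n(u)\le C/\sqrt u$. We claim that $\beta_n(u)\to0$. Fix $\delta<u$. The event $\{T>\delta,\ W^n_\delta(Z')\le W^n_\delta(w)\}$ has probability at most $C/\sqrt{n\delta}$. Given this event, the probability that $W^n_u(Z')>W^n_u(w)+\eps$ is $o(1)$, by part 3 of Lemma~\ref{pair}. On the event $\{T>\delta,\ W^n_\delta(Z')>W^n_\delta(w)\}$, one of $W^n_{\delta\wedge T}(Z')$ and $W^n_{\delta\wedge T}(w)-w$ has modulus at least $\eps/2$. By optional stopping, this has probability at most
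\[
\frac4{\eps^2}\Big(\frac{\E[J^2]}n+2\xi^2\,\E^*[\delta\wedge T]\Big)\le\frac C{\eps^2}\Big(\frac1n+\sqrt{\frac\delta n}\Big).
\]
Thus $\limsup_n\beta_n(u)\le C\sqrt\delta/\eps^2$, and the claim follows on letting $\delta\to0$. By dominated convergence, $\int_0^K\beta_n(u)\,du\to0$.

\emph{Conclusion.} Use \eqref{Y} with $A=\{x\}$. A point $q$ counted by $V_t$ may be $W^n_t(x)$. This requires $W^n_t(x)>W^n_t(y)+\eps$, which has probability $o(1)$ by part 3 of Lemma~\ref{pair}. Otherwise $q$ is added to $Y$ at some time $\tau$, by a selective event that marks some $p\in\Xi^n_{\tau-}(x)$. This event does not mark $\rho_{\tau-}$, or else $q$ would belong to $\Xi^n_t(y)$. So $p\ne\rho_{\tau-}$, and
\[
q=W^n_{\tau,t}(Z')\ne W^n_{\tau,t}(Z),\qquad q>W^n_{\tau,t}(\rho_{\tau-})+\eps .
\]
Selective events mark each point at rate $\alpha\lambda\sqrt n$. We use \eqref{survive} when $p>\rho_{\tau-}+\eps$ or $|p-\rho_{\tau-}|\le\eps$, and the definition of $\beta_n$ when $p<\rho_{\tau-}-\eps$. This gives
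\[
\E V_t\le o(1)+C\int_0^t(t-\tau)^{-1/2}\big(\E V_\tau+\E S_\tau\big)\,d\tau+C\int_0^t\beta_n(u)\,du,
\]
uniformly in $t\le K$. By \eqref{close} and \eqref{gronwall}, $\limsup_n\sup_{x\le y}\E V_t\le C\sqrt\eps$. The probability in the statement is at most $\E V_t$, and it can only increase when $\eps$ is decreased. Its limit is therefore zero.
\end{proof}

\section{Convergence to the Brownian net}\label{conv}

\subsection{Compactness}

For $\eta,K>0$, the expected number of events of scaled radius greater than $\eta$ that meet the scaled box $[-K,K]^2$ is
\begin{equation}\label{large}
2Kn\int_{r>\eta\sqrt n}(2K\sqrt n+2r)\,\mu(dr)\le C_\eta\int_{r>\eta\sqrt n}r^3\mu(dr)\longrightarrow0 .
\end{equation}
Let $\omega_n(K,\delta)$ be the supremum of $|\tanh\pi(t')-\tanh\pi(t)|$ over all scaled lineages $\pi$ from points of $\mc D_n\cup\Q^2$, and all $t,t'\in[-K,K]\cap[\sigma_\pi,\infty)$ with $|t-t'|\le\delta$.

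\begin{prop}\label{equi}
For all $K,\eps>0$, we have $\lim_{\delta\to0}\limsup_{n\to\infty}\P[\omega_n(K,\delta)>\eps]=0$. In particular, $(X_n)$ is tight in $\mc K(\wt M)$.
\end{prop}

\begin{proof}
We work in unscaled units. Fix a small $\eta>0$, put $\ell_k=2^k\ell_0$, and let $k_*$ be the largest $k$ with $\ell_k\le\eta\sqrt n$. Let
\[
B=[-(K+1)\sqrt n,(K+1)\sqrt n]\times[-Kn,(K+1)n].
\]
By \eqref{large}, with probability $1-o(1)$ no event of radius greater than $\ell_{k_*}$ meets $B$.

A \emph{checkpoint of level $0$} is a parent of any event, regarded as a point of space-time. For $k\ge1$, a \emph{checkpoint of level $k$} is either a parent of an event of radius greater than $\ell_k$, or a point $(x,j\ell_k^2)$ with $j\in\Z$ and $x\in\Theta_{(j-1)\ell_k^2,\,j\ell_k^2}$. By Lemma~\ref{count} and the bound $\mu((\ell,\infty))\le m_3\ell^{-3}$, the expected number of checkpoints of level $k\le k_*$ in $B$ is at most $C(\sqrt n/\ell_k)^3$.

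Call a checkpoint of level $k<k_*$ \emph{bad} if some lineage started from it, in the $\ell_{k+1}$-truncated system, moves further than $4\ell_{k+1}\log(\sqrt n/\ell_k)$ within time $2\ell_{k+1}^2$. This depends only on later events, and by Lemma~\ref{spread} it has probability at most $C(\ell_k/\sqrt n)^4$. The expected number of bad checkpoints in $B$ is therefore at most $C\sum_{k<k_*}\ell_k/\sqrt n\le C\eta$.

Suppose that $B$ contains no bad checkpoint and meets no event of radius greater than $\ell_{k_*}$. Let $\pi$ be a lineage with $|\pi(t)|\le K\sqrt n$ for some $|t|\le Kn$. We claim that
\begin{equation}\label{move}
|\pi(t')-\pi(t)|\le C\eta\log(1/\eta)\sqrt n\qquad\text{for }t\le t'\le t+\eta^2n/4 .
\end{equation}
Let $\tau_0$ be the time of its first jump after $t$. We may assume that $\tau_0\le t+\eta^2n/4$. For $k\ge1$, let $\tau_k$ be the earlier of
\begin{itemize}
\item the first time, from $\tau_0$ onwards, at which $\pi$ is marked by an event of radius greater than $\ell_k$;
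\item the first multiple of $\ell_k^2$ that is at least $\tau_0+\ell_k^2$.
\end{itemize}
Then $\tau_k\le\tau_{k+1}\le\tau_k+2\ell_{k+1}^2$, and $(\pi(\tau_k),\tau_k)$ is a checkpoint of level $k$. If $\tau_k<\tau_{k+1}$, then no event of radius greater than $\ell_{k+1}$ marks $\pi$ during $[\tau_k,\tau_{k+1})$. So any jump at $\tau_k$ is at most $2\ell_{k+1}$, and on this interval $\pi$ is a lineage of the $\ell_{k+1}$-truncated system. As long as $\pi$ remains in $B$, its total displacement before $\tau_{k_*}$ is thus at most
\[
\sum_{k<k_*}\big(2+4\log(\sqrt n/\ell_k)\big)\ell_{k+1}\le C\eta\log(1/\eta)\sqrt n .
\]
For small $\eta$ this is less than $\sqrt n$, so by induction on $k$ the lineage does remain in $B$. It then meets no event of radius greater than $\ell_{k_*}$, so $\tau_{k_*}\ge\tau_0+\ell_{k_*}^2>t+\eta^2n/4$. This proves \eqref{move}.

A lineage that starts outside $[-K\sqrt n,K\sqrt n]$ cannot jump over this interval, and can enter it only within $2\eta\sqrt n$ of an endpoint, after which \eqref{move} applies. Taking $K$ large and then $\eta$ small proves the first statement. The modulus of continuity of the smoothed paths is at most $\omega_n(K+1,\delta+1/n)$, which gives tightness.
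\end{proof}

The next lemma is the only place where \eqref{sample} is used.

\begin{lemma}\label{old}
Fix $a'<a$ and $K$. With probability tending to one, every scaled lineage $\pi$ from $\mc D_n$ with $\sigma_\pi\le a'$ and $|\pi(a)|\le K$ satisfies $\pi(t)\in\Theta^n_{a,t}$ for all $t\ge a$.
\end{lemma}

\begin{proof}
If not, there is a point $(x,s)\in\mc D_n$, with $|x|\le K$ and $s\le a'$, whose location is not marked during $(s,a]$. Group these points into unit squares. The probability that there is one is at most
\[
C\sup_QN_n(Q)\sum_{j\ge0}e^{-\lambda n(a-a'+j)},
\]
which tends to zero under the second alternative in \eqref{sample}. If $\upsilon=1$, divide $[-K,K]$ into intervals of length at most $r_0/\sqrt n$. Each is covered by a single event at rate at least $nr_0\mu([r_0,\ell_0])$. So with probability tending to one, all of them are covered during $(a',a]$.
\end{proof}

\subsection{Convergence of multiple left/right paths}

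\begin{prop}\label{lr}
The family $(L^n_z,R^n_z)_{z\in\Q^2}$ converges weakly to left-right coalescing Brownian motions with drift $\zeta$ and diffusion constant $\xi^2$.
\end{prop}

\begin{proof}
Each $R^n_z$ dominates the neutral lineage restarted from its current position, so it is a submartingale. By Lemma~\ref{mean} and Doob's inequality, it is bounded in probability on bounded time intervals. With Proposition~\ref{equi}, this shows that the family is tight and that its limit points are continuous. Let $(L_z,R_z)$ be a limit point, equipped with the filtration that the whole family generates.

\emph{Single paths.} For $s<t$ after the starting time of $R^n_z$, the value $R^n_z(t)$ is the maximum of $R^n_{s,t}(p)$ over the positions $p$ at time $s$ of the lineages from $z$. The expected number of these is bounded, so Lemma~\ref{order} gives
\begin{equation}\label{restart}
R^n_z(t)-R^n_{s,t}\big(R^n_z(s)\big)\longrightarrow0\quad\text{in probability.}
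\end{equation}
Hence the increment of $R_z$ over $[s,t]$ is independent of the past, and has the law of $R_{(0,0)}(t-s)$. Being continuous, $R_z$ is a Brownian motion for our filtration, with some drift $\zeta'$ and diffusion constant $\xi'^2$. By Lemma~\ref{mean} and uniform integrability, $\zeta't=\zeta t+O(t^{3/2})$, so $\zeta'=\zeta$.

Next, $R^n_{0,t}(0)\ge W^n_t(0)$, and the latter has mean zero. So $\E|R^n_{0,t}(0)-W^n_t(0)|\to\zeta t$. For a standard Brownian motion $B$, it follows that $\E|\xi'B_t+\zeta t|$ and $\E|\xi B_t|$ differ by at most $\zeta t$. Letting $t\to0$ shows that $\xi'=\xi$. Likewise, $L_z$ has drift $-\zeta$ and diffusion constant $\xi^2$.

\emph{Covariations.} Let $P_1,P_2$ be two of the limiting paths, with martingale parts $M_1,M_2$. Fix $\eps>0$, and suppose that their approximations are more than $4\eps$ apart at time $s$. Restart each from its position at time $s$, as in \eqref{restart}, using only events centred within $2\eps$ of that position. The two resulting increments over $[s,s+\delta]$ are independent given the past. Discarding the other events has no effect, unless a restarted lineage moves further than $\eps$, or an event of radius greater than $\eps$ comes within $\eps$ of a restarting position. By the previous step and \eqref{large}, the upper limit of the probability of this is $O(\delta^2)$.

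Let $\phi$ be the projection of $\R$ onto $[-1,1]$, and let $\Delta$ denote increments over $[s,s+\delta]$. Let $H_s$ be a bounded continuous function of the past that vanishes when $|P_1(s)-P_2(s)|\le4\eps$. Passing to the limit, we obtain
\[
\E\big[H_s\,\phi(\Delta P_1)\phi(\Delta P_2)\big]=\E[H_s]\,\E[\phi(\Delta P_1)]\,\E[\phi(\Delta P_2)]+O(\delta^2).
\]
The $\Delta P_i$ are normal, with mean $\pm\zeta\delta$ and variance $\xi^2\delta$, so $\E[H_s\,\Delta M_1\Delta M_2]=O(\delta^2)$. Summing over a mesh and letting $\delta\to0$, we see that $\E\int H_s\,d\langle M_1,M_2\rangle_s=0$ over bounded intervals, for continuous processes $H$ of this form. So $\langle M_1,M_2\rangle$ is constant while $P_1\ne P_2$. By the occupation time formula, $\langle M_1-M_2\rangle$ does not charge the times when $P_1=P_2$. Therefore
\begin{equation}\label{bracket}
d\langle M_1,M_2\rangle_t=\xi^2\mathbf 1_{\{P_1(t)=P_2(t)\}}\,dt .
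\end{equation}

\emph{Order.} By Lemma~\ref{order}, \eqref{restart} and their reflections, $P_1(s)<P_2(s)$ implies $P_1(t)\le P_2(t)$ for all $t>s$, unless $P_1$ is a right path and $P_2$ is a left path. This holds first for rational times, and then for all times by continuity. If the two paths have the same type, their difference is a continuous martingale that does not take both signs, so it is absorbed at zero. This covers all cases if $\alpha=0$, since then $L^n_z=R^n_z$.

If $\alpha>0$, then $\zeta>0$ by \eqref{zeta} and the bound $h(x)\ge|x|$. For a left path $L$ and a right path $R$, the difference $R-L$ is a continuous martingale plus $2\zeta t$. It therefore takes positive values immediately after it first becomes non-negative, and so it remains non-negative. With \eqref{bracket}, this shows that $(L,R)$ solves \eqref{sde} subject to the constraint.

\emph{Identification.} In \citet[Section 2.2]{SS08}, a finite left-right family is constructed in finitely many stages. During each stage the paths are grouped into blocks, each a single path or a pair $L\le R$. The blocks move independently until two of them meet or a new path starts. Each block solves a well-posed martingale problem. By \eqref{bracket}, our paths solve the stopped martingale problem for the product of the blocks during each stage. Its solution is unique \citep[Theorems 4.6.1 and 4.10.1]{EK86}, so the two families have the same law.
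\end{proof}

\subsection{Proof of Theorem~\ref{main}: convergence}

Take a subsequence along which $X_n$ and $(L^n_z,R^n_z)_{z\in\Q^2}$ converge jointly, to $X$ and $(L_z,R_z)_{z\in\Q^2}$. Let $\mc N$ be the net built from the latter. It suffices to show that $X=\mc N$ almost surely.

We realise the systems on one probability space so that this convergence is almost sure. The set $\Theta^n_{a,s}$ has bounded intensity and is independent of the events after time $s$. So Lemma~\ref{order} gives, for rational $a<s<t$, $y$ and $K$,
\begin{equation}\label{unif}
\max_{x\in\Theta^n_{a,s}\cap[-K,y]}\big(R^n_{s,t}(x)-R^n_{s,t}(y)\big)^+\to0,\qquad
\max_{x\in\Theta^n_{a,s}\cap[y,K]}\big(R^n_{s,t}(y)-R^n_{s,t}(x)\big)^+\to0
\end{equation}
in probability. Passing to a further subsequence, we may assume that almost surely these limits and their reflections hold, the events of Lemma~\ref{old} with rational parameters occur for all large $n$, and the effect of smoothing tends to zero. Then every $\pi\in X$ is a limit of lineages $\pi_n$ from $\mc D_n$, and every sequence of such lineages has a limit point in $X$. In particular, $X$ contains a path from every point of $\R^2$.

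Let $\mc H^t$ be the $\sigma$-field generated by the paths $L_z,R_z$ that start at or after time $t$. Put
\[
X_{a,t}=\{\pi(t):\pi\in X,\ \sigma_\pi<a,\ \pi(a)\in\R\}.
\]

\begin{lemma}\label{props}
Almost surely, statements 1 and 2 and their reflections hold for all rational $s<t$ and $y$, and all $\pi\in X$ with $\sigma_\pi<s$ and $\pi(s)\in\R$.
\begin{enumerate}
\item If $\pi(s)<y$, then $\pi(t)\le R_{(y,s)}(t)$.
\item If $\pi(s)>y$, then some $\pi'\in X$ agrees with $\pi$ up to time $s$ and has $\pi'(t)\ge R_{(y,s)}(t)$.
\end{enumerate}
Moreover, for rational $a<t\le a+K$ and an open interval $O$,
\begin{equation}\label{thin}
\P\big[X_{a,t}\cap O\ne\emptyset\mid\mc H^t\big]\le C|O|/\sqrt{t-a}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a rational $a\in(\sigma_\pi,s)$ with $\pi(a)\in\R$, and lineages $\pi_n\to\pi$. By Lemma~\ref{old}, $\pi_n(s)\in\Theta^n_{a,s}$ for large $n$. Statement 1 follows from the first limit in \eqref{unif}. For 2, continue $\pi_n$ after time $s$ along a lineage that reaches $R^n_{s,t}(\pi_n(s))$ at time $t$. Take a limit point, and use the second limit in \eqref{unif}.

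Similarly, if $X_{a,t}$ meets $O$, then $\Theta^n_{a,t}$ meets $O$ for all large $n$. The latter event has probability at most $C|O|/\sqrt{t-a}$ by Lemma~\ref{count}, and is independent of the processes started at or after time $t$. Multiply its indicator by a bounded continuous non-negative function of those processes, and apply Fatou's lemma, to obtain \eqref{thin}.
\end{proof}

For rational $b$ and $u<t$, the non-crossing property gives
\[
\hat R_{(b,t)}(u)=\inf\{y\in\Q:R_{(y,u)}(t)>b\}\quad\text{almost surely,}
\]
and similarly for $\hat L$. Dual paths from rational points are thus $\mc H^u$-measurable down to time $u$. The position at time $u$ of an earlier forwards path is independent of $\mc H^u$ and has no atoms. Consequently,
\begin{equation}\label{avoid}
\text{at a rational time, no earlier $L_z$ or $R_z$ is at the position of any $\hat L_{z'}$ or $\hat R_{z'}$,}
\end{equation}
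almost surely, where $z,z'\in\Q^2$.

\begin{lemma}\label{upper}
Almost surely, $X\subseteq\mc N$.
\end{lemma}

\begin{proof}
Let $\pi\in X$, and take rational $t>\sigma_\pi$ and $b,b'$ with $b<\pi(t)<b'$. Write $\hat R=\hat R_{(b,t)}$ and $\hat L=\hat L_{(b',t)}$.

We first show that $\hat R\le\pi\le\hat L$ on $(\sigma_\pi,t]$. If $\pi<\hat R$ somewhere, then by continuity there are rational $s\in(\sigma_\pi,t)$ and $y$ with $-\infty<\pi(s)<y<\hat R(s)$. As $R_{(y,s)}$ does not cross $\hat R$, Lemma~\ref{props} gives $\pi(t)\le R_{(y,s)}(t)\le b$, a contradiction. The other inequality is symmetric.

We next show that the time $t_*$ at which $\hat R$ and $\hat L$ first meet, going backwards, is at most $\sigma_\pi$. Fix rational $a<a'<t$, and let $E$ be the event that some $\pi$ as above has $\sigma_\pi<a<a'<t_*$. Let $t_j=2^{-j}\lfloor2^jt_*\rfloor$. For dyadic $u$, both $\{t_j=u\}$ and $\hat R(u)$ are $\mc H^u$-measurable. Apply \eqref{thin} at time $u$ and sum over $u\in[a',t]$. For every $\eta>0$ this gives
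\[
\P\big[t_j\ge a',\ \operatorname{dist}(\hat R(t_j),X_{a,t_j})<\eta\big]\le C\eta,
\]
where $C$ may depend on $a,a',t$ but not on $j$ or $\eta$. On $E$ we have $\pi(t_*)=\hat R(t_*)$, so the distance is at most $|\hat R(t_j)-\pi(t_j)|$, which tends to zero. By Fatou's lemma $\P[E]\le C\eta$, and hence $\P[E]=0$.

Finally, suppose that $(\pi(t),t)$ lies in some wedge, with $t>\sigma_\pi$. Since the wedge is open, we may take $t$ rational, and choose $(b,t)$ and $(b',t)$ inside it. Then $\hat R$ and $\hat L$ lie between the sides of the wedge until they meet. By the two previous steps, $\pi$ lies in the closure of the wedge throughout $(\sigma_\pi,t]$. So $\pi$ enters no wedge from outside, and Theorem~\ref{char} applies.
\end{proof}

\begin{lemma}\label{lower}
Almost surely, $\mc N\subseteq X$.
\end{lemma}

\begin{proof}
Since $X$ is closed, it suffices to consider a path $\pi$ obtained by finitely many hops, as in Theorem~\ref{char}. Fix $\eps>0$ and rational times $\sigma_\pi<t_0<t_1<\dots<t_k$. We shall find $\pi'\in X$ that starts at time $t_0$ and satisfies $|\pi'(t_i)-\pi(t_i)|<\eps$ for all $i$. As $X$ is compact, letting $\eps\to0$ and letting the $t_i$ exhaust $\Q\cap(\sigma_\pi,\infty)$ then shows that $\pi\in X$.

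For $1\le i\le k$, choose rational $b_i<\pi(t_i)<b_i'$ with $b_i'-b_i<\eps$, and write $\hat R_i=\hat R_{(b_i,t_i)}$ and $\hat L_i=\hat L_{(b_i',t_i)}$. Since $\pi$ enters no wedge from outside, $\hat R_i\le\pi\le\hat L_i$ on $(\sigma_\pi,t_i]$. By \eqref{avoid}, these inequalities are strict at rational times. So $\pi$ lies in the wedge of $\hat R_i$ and $\hat L_j$ just before time $t_i\wedge t_j$, and these two paths cannot meet during $(\sigma_\pi,t_i\wedge t_j]$. Hence there is $\eta>0$ such that
\[
\hat L_j-\hat R_i\ge4\eta\quad\text{on }[t_0,t_i\wedge t_j],\text{ for all }i,j.
\]
Say that a path is \emph{inside} at time $u$ if it lies strictly between $\hat R_i(u)$ and $\hat L_i(u)$ for every $i\ge1$ with $t_i\ge u$. It is enough to find a path of $X$ from $(\pi(t_0),t_0)$ that is inside at $t_1,\dots,t_k$.

Any path $\pi'\in X$ from $(\pi(t_0),t_0)$ is inside at $t_0$, and so also at some rational $u_0\in(t_0,t_1)$. Choose rational times $u_0<u_1<\dots<u_m=t_k$ that include $t_1,\dots,t_k$. By compactness of $X$, we may take them so close together that, over each $[u_j,u_{j+1}]$, the dual paths move less than $\eta$, as does any path of $X$ that is inside at $u_j$.

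Suppose that $\pi'$ is inside at $u_j$. Let $A$ be the maximum of the $\hat R_i$, and $A'$ the minimum of the $\hat L_i$, over those $i$ with $t_i\ge u_{j+1}$. By symmetry we may suppose that $\pi'(u_j)\le A'(u_j)-2\eta$. Choose a rational $y$ with $A(u_j)<y<\pi'(u_j)$. By Lemma~\ref{props} we can change $\pi'$ after time $u_j$, staying within $X$, so that
\[
\pi'(u_{j+1})\ge R_{(y,u_j)}(u_{j+1})>A(u_{j+1}).
\]
The last inequality follows from non-crossing and \eqref{avoid}. Also $\pi'(u_{j+1})<A'(u_j)-\eta<A'(u_{j+1})$. So the new path is inside at $u_{j+1}$, and induction on $j$ completes the proof.
\end{proof}

Lemmas~\ref{upper} and~\ref{lower} prove the convergence in Theorem~\ref{main}.

\subsection{Necessity of the hypotheses}\label{necessity}

Suppose that $m_3=\infty$, so that $\E[J^2]=\infty$. By Fatou's lemma, $n\,\E[1-\cos(uJ/\sqrt n)]\to\infty$ for $u\ne0$. Take $z_n\in\mc D_n$ tending to $(0,0)$, and consider the smoothed neutral lineage from $z_n$. The characteristic function of its position at time $1$ tends to zero away from the origin, so this position leaves every bounded set in probability. If $X_n$ converged to a net, then the limit points of these paths would be paths of the net from $(0,0)$, and those are finite. This completes the proof of Theorem~\ref{main}.

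\begin{proof}[Proof of Proposition~\ref{dense}]
Along a subsequence, $N_n(Q)\ge e^{cn}$ for some $c>0$. Fix $\delta>0$. For large $n$, some box of scaled width $n^{-1/2}$ and height $\delta$ contains $e^{cn/2}$ points of $\mc D_n\cap Q$ with distinct locations. We may assume that its lower left corner converges to some $(y,u)$.

With probability tending to one, at most $C\delta n$ events meet the spatial interval of this box during the time $3\delta$ that follows its base. Given the events, each of the locations independently escapes all marks with probability at least $(1-\upsilon)^{C\delta n}$. This exceeds $e^{-cn/4}$ if $\delta$ is small, so with probability tending to one some location escapes. Any limit of $X_n$ along this subsequence therefore contains a path that starts by time $u+\delta$ and passes through the deterministic point $(y,u+2\delta)$. Almost surely the net contains no such path.
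\end{proof}

\section{The drift and the simulations}\label{drift}

\begin{proof}[Proof of Proposition~\ref{driftprop}]
Write $H(r)=\upsilon\,\E[h(U_r-U_r')]$. By \eqref{zeta} and part 4 of Lemma~\ref{pair},
\begin{equation}\label{H}
\zeta=\alpha\int rH(r)\,\mu(dr),\qquad\int r^2H(r)\,\mu(dr)=\tfrac23m_3 .
\end{equation}
If there is only one radius $r$, then $H(r)=2r/3$, which proves 1. If $\upsilon=1$, then $D$ never changes sign, so $h(x)=|x|$ and again $H(r)=2r/3$.

Now let $\upsilon\to0$, and put $f_\upsilon=\upsilon h$. In the rest of this proof, constants do not depend on $\upsilon$. By \eqref{subadd} and \eqref{xi}, $f_\upsilon(x)\le C(1+|x|)$. By monotone convergence $h(D_t)$ is a martingale, so $\mc Gh=0$ away from the origin. Let $Pf(x)=\E f(x+J)$, noting that the law of $J$ does not depend on $\upsilon$. Since $\mc G_0=4\upsilon m_1(P-1)$, equation \eqref{gen} gives
\[
|Pf_\upsilon(x)-f_\upsilon(x)|\le C\upsilon\qquad\text{for }x\ne0.
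\]
As $J$ has a density and a finite mean, the functions $Pf_\upsilon$ are locally equicontinuous. Any limit point $f$ is continuous and non-negative, and satisfies $Pf=f$. Along the random walk with step $J$ it is a non-negative martingale, and so converges. That walk visits every open set infinitely often, so $f$ is constant. By dominated convergence in \eqref{H}, the constant is $\frac23m_3/m_2$, and $\zeta\to\frac23\alpha m_1m_3/m_2$.

Finally, by the Cauchy--Schwarz inequality $m_1m_3\ge m_2^2$, with equality only if there is one radius.
\end{proof}

The simulations of \citet{EFS17} take $\mu=\delta_1$ and $n=1000$. They estimate the mean position $\E R^n_{0,1}(0)$ of the right-most potential ancestor, and find that it is neither linear in $\upsilon$ nor a power of $\upsilon$. By Lemma~\ref{mean} and Propositions~\ref{lr} and~\ref{driftprop},
\[
\lim_{n\to\infty}\E R^n_{0,1}(0)=\tfrac23\alpha\qquad\text{for every }\upsilon\in(0,1].
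\]
Any dependence on $\upsilon$ is thus an effect of finite $n$. Some dependence must be present, since for fixed $n$ the jump rate, and with it the mean, tends to zero as $\upsilon\to0$.

\section{Random walks on the lattice}\label{latsec}

\begin{proof}[Proof of Theorem~\ref{lattice}]
Suppose first that $\P[|J|>x_k]\ge cx_k^{-3}$ for some $c>0$ and $x_k\to\infty$, and take $n=\lfloor x_k^2\rfloor$. The scaled unit square contains about $n^{3/2}$ sites. With probability bounded away from zero, one of them has an arrow of scaled length at least $1$. The corresponding path moves this distance in time $1/n$, so $(X_n^\Z)$ is not tight.

Now suppose that $x^3\P[|J|>x]\to0$. We follow Sections~\ref{estimates}--\ref{conv}, and list the changes. Lineages are paths along arrows, regarded as step functions, so that smoothing is linear interpolation. Neutral lineages follow first arrows. We take $\lambda=1$, and $(Z,Z')=(J,J')$ under $\P^*$. Integrals become sums, generators become one-step difference operators, $k(u)$ becomes $(1+u)^{-1/2}$, and scaled points and lengths are rounded to the lattice. The $\ell$-truncated system replaces each arrow with $|J|>\ell$ by a vertical arrow, and $\ell_0$ is a large constant. Reflected statements follow by replacing $J$ by $-J$, which does not change the law of $J-J'$. The set $X_n^\Z$ is compact because $\E|J|<\infty$, so that only finitely many arrows meet a bounded set.

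\emph{Lemma~\ref{pair}.} The process $D$ is the symmetric walk with step $J-J'$, absorbed at zero. Its one-step operator $\mc G$ differs from that of the free walk, $\mc G_0$, only at the origin, where $\mc Gf(0)=0$. So \eqref{identity} holds with $\gamma$ the law of $J-J'$. In \eqref{tails} we centre $W_t(0)$, which matters only after truncation, and \eqref{two} follows as before. The support of $\gamma$ generates $\Z$. For large $\ell_0$ this is already true of the differences of values of $J$ in $[-\ell_0,\ell_0]$. Subadditivity therefore gives $f(x)\le|x|f(1)\le C|x|\gamma(f)$, uniformly in the truncation, in place of \eqref{subadd}. The rest of the proof is unchanged.

\emph{Section~\ref{expansion}.} Several points may now branch in the same step. Each adds at most one point to $Y$, and only if the neutral lineages from the ends of its two arrows are apart at time $t$. So \eqref{duhamel} holds. We take $\Theta_{s,t}=\Xi_{s,t}(\Z)$, and Lemma~\ref{count} follows. The truncated step $J_\ell$ has $|\E J_\ell|\le\xi^2/\ell$. Hence $|\E\sinh(J_\ell/\ell)|\le C\ell^{-2}$, so \eqref{Apsi} still holds, and with it Lemma~\ref{spread}.

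\emph{Section~\ref{extremes}.} The increase of $\max Y$ in one step is at most the sum of the contributions of the points that branch. Lemma~\ref{mean} therefore holds with
\[
\zeta=\tfrac\alpha2\,\E^*h(Z-Z')=\tfrac\alpha2\,\gamma(h)=\alpha\xi^2 .
\]
In Lemma~\ref{order}, the point $\rho$ moves during the step in which $p\ne\rho$ branches, independently of the arrows from $p$. In the definition of $\beta_n$, the neutral lineage from $w$ thus makes one additional independent step. This adds $C/(\eps^2n)$ to the optional stopping bound, which does not affect the conclusion.

\emph{Section~\ref{conv}.} Arrows and their lengths replace events and their radii. In place of \eqref{large}, the expected number of arrows longer than $\ell=\eta\sqrt n$ that meet the scaled box $[-K,K]^2$ is at most
\[
Cn\big(\sqrt n\,\P[|J|>\ell]+\E[|J|;|J|>\ell]\big),
\]
which tends to zero by hypothesis. The checkpoints of level $0$ are all sites. At level $k\ge1$, the ends of arrows longer than $\ell_k$ replace the parents of large events; their density is at most $2\P[|J|>\ell_k]\le C\ell_k^{-3}$. So Proposition~\ref{equi} holds. Lemma~\ref{old} is immediate from the definition of $\Theta$. The remaining arguments use only these estimates, translation invariance, and the independence of arrows from disjoint sets of sites. They give convergence to the net with drift $\alpha\xi^2$ and diffusion constant $\xi^2$.
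\end{proof}

\end{document}
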